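\documentclass[12pt,aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Can each subsystem have its own $\hbar$\,?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sign of $\hbar$ can be changed separately in each part of a composite system without physical consequences, but the modulus cannot: interacting parts with different values of $|\hbar|$ must decohere. We prove sharp lower bounds on the rate of this decoherence, assuming Quantum Mechanics only inside each laboratory. Neither reversibility nor complete positivity is assumed. When the interaction is stronger than the noise, complete positivity follows.
\end{abstract}
\maketitle

\section{Dirac's rule for several subsystems}

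Dirac's quantization rule turns Hamilton's equation for an observable $X$ into
\begin{equation}
\frac{dX}{dt}=\frac{i}{\hbar}[H,X]\, .
\end{equation}
Testa\cite{testa} showed that the sign of $\hbar$ in this rule is unobservable, since reversing it amounts to an antiunitary transformation of the whole theory.

Consider now $N$ subsystems, kept in $N$ laboratories. The Poisson bracket of $H$ with an observable $X_k$ of subsystem $k$ contains derivatives with respect to the variables of that subsystem only. One may therefore try a separate real constant $\hbar_k\neq0$ for each of them,
\begin{equation}
\frac{dX_k}{dt}=\frac{i}{\hbar_k}[H,X_k]\, . \label{dirac}
\end{equation}
Which lists $(\hbar_1,\dots,\hbar_N)$ are possible, and which of them can be told apart? Testa's argument covers the simultaneous reversal of all the signs.

The equality of the constants has been examined experimentally\cite{fgh}, and it has been derived from algebraic postulates on the bracket of a composite system\cite{algebra}. Di\'osi\cite{diosi} found that two different constants can coexist if noise is added to eq.(\ref{dirac}). Starting from a particular bracket, he obtained an amount of noise which is sufficient. Necessary amounts are known when one subsystem is classical and the dynamics is completely positive\cite{hybrid}. For our question, however, complete positivity is a doubtful hypothesis: it depends on the relative sign of $i$ in the different laboratories, and a world with several Planck constants need not have the usual entangled states. De la Torre, Masanes, Short and M\"uller\cite{torre} derived the usual theory, up to a partial transposition, from its local structure. Their theorem concerns qubits with reversible dynamics and so says nothing about noise.

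Our aim is to answer the question with neither hypothesis. We shall see that all $2^N$ choices of signs are equivalent, and that two subsystems with decoherence rates $\gamma_A,\gamma_B$ and coupling matrix $J$ must satisfy
\begin{equation}
2\sqrt{\gamma_A\gamma_B}\;\geq\;\left|\frac1{|\hbar_A|}-\frac1{|\hbar_B|}\right|\,\|J\|\, . \label{intro}
\end{equation}
Under further conditions on the noise, the operator norm $\|J\|$ can be replaced by the trace norm $\|J\|_1$, and the bound is then attained for every Hamiltonian. We also obtain the exact minimum for networks with nearly equal moduli and for coupled oscillators.

\section{Locally quantum evolutions}

Until the last example, subsystem $k$ has a Hilbert space of finite dimension $d_k$. Let $\tau$ be the normalized trace. In each laboratory choose Hermitian operators $\sigma_0=1,\sigma_1,\dots,\sigma_{d_k^2-1}$, orthonormal for the scalar product $\langle U|V\rangle=\tau(U^\dagger V)$. Indices $a,b$ include the value $0$, indices $\alpha,\beta$ exclude it, and $\sigma_\mu,\sigma_\nu$ denote products of basis elements over all laboratories.

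If Quantum Mechanics holds in each laboratory, and the choice of a measurement cannot be used to signal, joint probabilities of local measurements are given by a Hermitian operator, which need not be positive\cite{local}. Accordingly we describe the evolution of observables by linear maps
\begin{equation}
\Phi_t(X)=\sum_{\mu\nu}(W_t)_{\mu\nu}\,\sigma_\nu X\sigma_\mu\, ,\qquad \Phi_t(1)=1\, ,\qquad W_t=W_t^\dagger\, .
\end{equation}
The Choi operator $W_t$ describes the outcome of a run in which each subsystem starts maximally entangled with an ancilla in its own laboratory. Here an operator $V$ is identified with the vector obtained by applying $V$ to this initial state. Complete positivity would mean $W_t\geq0$.

We ask only that independent runs never give a negative probability. A set ${\cal W}$ of Hermitian operators shared by the laboratories is called {\it admissible} if
\begin{equation}
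\langle v_1\otimes\dots\otimes v_N|\,W^{(1)}\otimes\dots\otimes W^{(n)}\,|v_1\otimes\dots\otimes v_N\rangle\geq0 \label{adm}
\end{equation}
for all $n$, all $W^{(1)},\dots,W^{(n)}\in{\cal W}$, and all vectors $v_k$ in the joint space of the $n$ shares held by laboratory $k$. An evolution is admissible if the set of its $W_t$ is.

No semigroup law is required. We suppose only that $\Phi_t={\rm id}+tL+o(t)$ for $t\to0^+$, that is
\begin{equation}
W_t=|1\rangle\langle1|+tC+o(t)\, ,\qquad L(X)=\sum_{\mu\nu}C_{\mu\nu}\,\sigma_\nu X\sigma_\mu\, . \label{gen}
\end{equation}
On the observables of one subsystem, any such $L$ splits into a commutator and a dissipative term\cite{gks}. Dirac's rule with noise is the requirement that the commutators be those of eq.(\ref{dirac}):
\begin{equation}
L(X_k)=\frac{i}{\hbar_k}[H,X_k]+\sum_{\alpha\alpha'}\Big(\sigma_{\alpha'}X_k\sigma_\alpha-\tfrac12\sigma_{\alpha'}\sigma_\alpha X_k-\tfrac12X_k\sigma_{\alpha'}\sigma_\alpha\Big)\otimes g^k_{\alpha\alpha'}\, . \label{rule}
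\end{equation}
The $g^k_{\alpha\alpha'}=(g^k_{\alpha'\alpha})^\dagger$ are operators on the other subsystems. Nothing is prescribed for $L$ on products of observables of different laboratories. We use three further notions:
\begin{itemize}
\item the {\it decoherence rate} $\gamma_k$ is the largest expectation value of $\sum_\alpha g^k_{\alpha\alpha}$ in a product state of the other subsystems;
\item the noise is {\it state independent} if all the $g^k_{\alpha\alpha'}$ are numbers;
\item there are {\it no simultaneous jumps} if $C_{\mu\mu}=0$ whenever $\sigma_\mu$ acts on two or more subsystems, so that an error on two of them has probability $o(t)$.
\end{itemize}

Given an admissible set ${\cal W}$, let ${\cal C}$ be the smallest set containing it which is closed under tensor products, nonnegative linear combinations, limits, and local filters $X\mapsto MXM^\dagger$ with $M=M_1\otimes\dots\otimes M_N$. The $M_k$ may be rectangular, so that local post-selections and partial traces are included. By eq.(\ref{adm}), every element of ${\cal C}$ is nonnegative on product vectors.

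The following lemma adapts the distillation argument used by M\"uller-Hermes, Reeb and Wolf\cite{mrw} for tensor powers of positive maps. We write $X^\Gamma$ for the transpose of $X$ in laboratory $B$.

\begin{lemma}\label{dich}
For any two laboratories $A,B$, at least one of the following holds:

(a) for every $X\in{\cal C}$ held by $A$ and $B$ alone, $X^\Gamma$ is nonnegative on vectors of Schmidt rank at most two;

(b) ${\cal C}$ contains a two-qubit singlet shared by $A$ and $B$.

If (b) holds on the edges of a connected graph, every element of ${\cal C}$ held by the laboratories of that graph is positive semidefinite.
\end{lemma}

\begin{proof}
Suppose that $\langle\xi|X^\Gamma|\xi\rangle<0$ with $\xi=(M\otimes M')(|00\rangle+|11\rangle)$. The two-qubit operator $Y=(M^\dagger\otimes M'^{\,T})X(M\otimes\overline{M'})$ belongs to ${\cal C}$ and has $\tr(YF)<0$, where $F$ is the swap. Averaging over local rotations $U\otimes U$ gives $x\Pi_-+y\Pi_+\in{\cal C}$, where $\Pi_\pm$ are the triplet and singlet projectors. The product vector $|00\rangle$ shows that $y\geq0$, and $\tr(YF)<0$ reads $x>3y$. Up to normalization, this is an ordinary Werner state with singlet fraction larger than $1/2$. The recurrence protocol of Bennett {\it et al.}\cite{bennett} sends that fraction to $1$ using only tensor products and sums of local filters. Hence (b) holds.

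Post-selected teleportation through singlets is a local filter. On a connected graph it moves all the shares of an operator into one laboratory, changing the operator only by a positive factor. There every vector is a product vector.
\end{proof}

\section{Changing the sign of each $\hbar$}

On Hermitian operators, complex conjugation coincides with transposition. Transposition is linear and can therefore be applied to a single subsystem. For $s=(s_1,\dots,s_N)$ with $s_k=\pm1$, let $T_s$ transpose the subsystems having $s_k=-1$, and put $\Phi^s_t=T_s\Phi_tT_s$. That local statistics are insensitive to this operation is a familiar fact\cite{local,torre}. We record what it means for the Planck constants.

\begin{theorem}\label{sign}
If $\Phi_t$ is admissible and obeys eq.(\ref{rule}), then $\Phi_t^s$ is admissible and obeys eq.(\ref{rule}) with constants $s_k\hbar_k$, Hamiltonian $T_s(H)$ and the same rates $\gamma_k$. The two evolutions give the same probabilities in every experiment built from them and from local operations, once the operations of the laboratories with $s_k=-1$ are conjugated.
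\end{theorem}

\begin{proof}
It is enough to transpose one subsystem $l$, by a map $T$. Transposition reverses the order of products on that subsystem and on no other, so that
\begin{equation}
T[H,T(X_l)]=-[T(H),X_l]\, ,\qquad T[H,X_k]=[T(H),X_k]\quad(k\neq l)\, .
\end{equation}
Thus only $\hbar_l$ changes sign. In the basis $\sigma_\alpha^T$, the coefficient $g^l_{\alpha\alpha'}$ is replaced by $g^l_{\alpha'\alpha}$. For $k\neq l$ it is replaced by $T(g^k_{\alpha\alpha'})$. Since $T$ permutes the product states, the rates are unchanged.

The Choi operator of $T\Phi_tT$ is the transpose of $W_t$ in laboratory $l$, ancilla included. In eq.(\ref{adm}) this just conjugates $v_l$. Finally, replace each operation ${\cal E}$ of laboratory $l$ by $T{\cal E}T$, whose Kraus operators are the conjugate ones, and transpose its preparations and measurement operators. All the maps $T$ then cancel in the expression of any probability.
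\end{proof}

Note that $T_s(H)$ is the original Hamiltonian written in the transposed variables. Testa's result is the case $s_1=\dots=s_N=-1$. State independence of the noise and absence of simultaneous jumps are also preserved, so that in the proofs below we may take all the $\hbar_k$ positive.

\section{Changing the modulus of $\hbar$}

We begin with two laboratories $A$ and $B$, and denote the basis of $B$ by $\eta_b$. The coupling matrix is $J_{\alpha\beta}=\tau(H\,\sigma_\alpha\otimes\eta_\beta)$. Its singular value decomposition gives
\begin{equation}
H=\sum_r\lambda_r\,P_r\otimes S_r+\text{one-body terms}\, ,\qquad\lambda_1\geq\lambda_2\geq\dots>0\, ,
\end{equation}
where the $P_r$, and likewise the $S_r$, are orthonormal, traceless and Hermitian. Thus $\|J\|=\lambda_1$ and $\|J\|_1=\sum_r\lambda_r$. We put
\begin{equation}
\delta_\pm=\left|\frac1{|\hbar_A|}\pm\frac1{|\hbar_B|}\right|\, .
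\end{equation}

\begin{theorem}\label{main}
Every admissible evolution obeying eq.(\ref{rule}) satisfies
\begin{align*}
\text{(i)}\quad&2\sqrt{\gamma_A\gamma_B}\geq\delta_-\|J\| &&\text{in all cases;}\\
\text{(ii)}\quad&2\sqrt{\gamma_A\gamma_B}\geq\min\{\delta_-\|J\|_1,\;\delta_+\|J\|\} &&\text{if the noise is state independent;}\\
\text{(iii)}\quad&2\sqrt{\gamma_A\gamma_B}\geq\delta_-\|J\|_1 &&\text{if there are no simultaneous jumps.}
\end{align*}
For every $H,\hbar_A,\hbar_B$ there is an admissible semigroup obeying eq.(\ref{rule}), with state independent noise and no simultaneous jumps, for which $2\sqrt{\gamma_A\gamma_B}=\delta_-\|J\|_1$.
\end{theorem}

So (iii) is always sharp, (i) is sharp for couplings of rank one, and (ii) is sharp whenever $\delta_-/\delta_+\leq\|J\|/\|J\|_1$.

The proof rests on a Cauchy--Schwarz estimate, in the spirit of the known bounds on commutators by decoherence\cite{janssens}. Its main feature is that it tests positivity only on vectors of controlled Schmidt rank. In this estimate the constants may have either sign.

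\begin{lemma}\label{est}
Let $L$ obey eq.(\ref{rule}), and let $\langle\xi|C|\xi\rangle\geq0$ for every $\xi\perp1$ of Schmidt rank at most $m+1$. If $m>1$, assume also that the noise is state independent. Then
\begin{equation}
\left|\frac1{\hbar_A}-\frac1{\hbar_B}\right|(\lambda_1+\dots+\lambda_m)\leq2\sqrt{\gamma_A\gamma_B}\, .
\end{equation}
\end{lemma}

\begin{proof}
By eq.(\ref{gen}),
\begin{equation}
L(X\otimes1)=\sum_{aa'}\sigma_{a'}X\sigma_a\otimes G_{aa'}\, ,\qquad G_{aa'}=\sum_{bb'}C_{ab,a'b'}\,\eta_{b'}\eta_b\, .
\end{equation}
The maps $X\mapsto\sigma_{a'}X\sigma_a$ are linearly independent. Writing $H=\sum_a\sigma_a\otimes H_a$ and comparing with eq.(\ref{rule}), we find
\begin{equation}
G_{\alpha\alpha'}=g^A_{\alpha\alpha'}\, ,\qquad G_{\alpha0}=-\frac{i}{\hbar_A}H_\alpha+\text{a Hermitian operator}\, . \label{compare}
\end{equation}
For Hermitian $P,P'$ put $G(P,P')=\sum_{aa'}\tau(\sigma_aP)\,\tau(\sigma_{a'}P')\,G_{aa'}$. The completeness relation $\sum_b\tau(U\eta_b)\tau(V\eta_b)=\tau(UV)$ gives, for arbitrary operators $S,S'$ of $B$,
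\begin{equation}
\sum_b\langle P\otimes\eta_bS|\,C\,|P'\otimes\eta_bS'\rangle=\tau\big(S^\dagger S'\,G(P,P')\big)\, . \label{ident}
\end{equation}
Take $P,S$ traceless and Hermitian, and $P'=S'=1$. By eq.(\ref{compare}), the imaginary part of eq.(\ref{ident}) is $-\tau(H\,P\otimes S)/\hbar_A$. Subtract this from the same relation with $A$ and $B$ exchanged. The terms $b=0$ and $a=0$ both equal $\langle P\otimes S|C|1\rangle$ and cancel, leaving
\begin{equation}
\Big(\frac1{\hbar_A}-\frac1{\hbar_B}\Big)\tau(H\,P\otimes S)=\im\Big(\sum_\alpha\langle\sigma_\alpha P\otimes S|C|\sigma_\alpha\otimes1\rangle-\sum_\beta\langle P\otimes\eta_\beta S|C|1\otimes\eta_\beta\rangle\Big)\, . \label{key}
\end{equation}

Now sum eq.(\ref{key}) over $(P,S)=(P_r,S_r)$, $r\leq m$. The left-hand side is the quantity to be bounded. The second sum on the right becomes $\sum_\beta\langle\xi_\beta|C|1\otimes\eta_\beta\rangle$, where $\xi_b=\sum_{r\leq m}P_r\otimes\eta_bS_r$. Every linear combination of $\xi_\beta$ and $1\otimes\eta_\beta$ is orthogonal to $1$ and has Schmidt rank at most $m+1$. We may therefore apply the Cauchy--Schwarz inequality to each term, and then to the sum:
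\begin{equation}
\Big|\sum_\beta\langle\xi_\beta|C|1\otimes\eta_\beta\rangle\Big|^2\leq\Big(\sum_b\langle\xi_b|C|\xi_b\rangle\Big)\Big(\sum_{a\beta}C_{a\beta,a\beta}\Big)\, . \label{cs}
\end{equation}
The terms with $b=0$ and $a\neq0$ added on the right are nonnegative.

The second factor equals $\sum_\beta\tau(g^B_{\beta\beta})\leq\gamma_B$. By eq.(\ref{ident}), the first equals $\sum_{r,r'\leq m}\tau\big(S_rS_{r'}G(P_r,P_{r'})\big)$. The same equation, with $S'=S$ arbitrary, shows that $G(P,P)\geq0$ for traceless Hermitian $P$. Completing the $P_r$ to an orthonormal traceless basis, we obtain the operator inequality
\begin{equation}
\sum_{r\leq m}G(P_r,P_r)\leq\sum_\alpha g^A_{\alpha\alpha}\leq\gamma_A\, .
\end{equation}
For $m=1$ the first factor is then at most $\gamma_A\,\tau(S_1^2)=\gamma_A$. For state independent noise the $G(P_r,P_{r'})$ are numbers, and $\tau(S_rS_{r'})=\delta_{rr'}$ gives the same bound. The sum in eq.(\ref{cs}) thus has modulus at most $\sqrt{\gamma_A\gamma_B}$. By symmetry, so has the other sum coming from eq.(\ref{key}).
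\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\hbar_A,\hbar_B>0$ and apply Lemma \ref{dich}. For $\xi\perp1$ we have $\langle\xi|W_t|\xi\rangle=t\langle\xi|C|\xi\rangle+o(t)$, so positivity of $W_t$ on such a vector passes to $C$.

In case (b), $W_t\geq0$. Lemma \ref{est} gives $2\sqrt{\gamma_A\gamma_B}\geq\delta_-\|J\|$ in general, and $2\sqrt{\gamma_A\gamma_B}\geq\delta_-\|J\|_1$ for state independent noise.

In case (a), apply Lemma \ref{est} with $m=1$ to the evolution transposed in $B$. Its Choi operator is $W_t^\Gamma$, its constants are $(\hbar_A,-\hbar_B)$, and its coupling has the same singular values. We get
\begin{equation}
2\sqrt{\gamma_A\gamma_B}\geq\delta_+\|J\|\, . \label{casea}
\end{equation}
Since $\delta_+\geq\delta_-$, this proves (i) and (ii).

For (iii), work with the original evolution in case (b) and with the transposed one in case (a). In both cases $C$ is nonnegative on vectors $\xi\perp1$ of Schmidt rank at most two. Any two product basis vectors span a plane of such rank. Hence $C_{\mu\mu}=0$ with $\mu\neq0$ forces $C_{\mu\nu}=0$ for all $\nu\neq0$. The restriction of $C$ to the orthogonal complement of $1$ is therefore supported on the vectors $P\otimes1+1\otimes S$. These also have Schmidt rank at most two, so the restriction is positive semidefinite. Moreover the $g$'s are numbers. Lemma \ref{est} now applies with $m={\rm rank}\,J$ and proves (iii).

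The bound is attained by Di\'osi's master equation\cite{diosi}, which we write for any number of laboratories. Let $u,v$ label the traceless one-body operators $\sigma_u$ of all the laboratories, and let $\hbar_u$ be the constant of the corresponding subsystem. Suppose that $H$ contains only one-body terms and two-body terms $J_{uv}\sigma_u\sigma_v$. Set $J_{vu}=J_{uv}$, with $J_{uv}=0$ inside a laboratory, and
\begin{equation}
K_{uv}=\Big(\frac1{\hbar_u}-\frac1{\hbar_v}\Big)J_{uv}\, . \label{K}
\end{equation}
Define $\tilde H$ by dividing each one-body term of $H$ by its constant and multiplying each two-body term by $\frac12(1/\hbar_u+1/\hbar_v)$. For any matrix $c\geq0$ with $\im c_{uv}=-K_{uv}/2$ for $u,v$ in different laboratories,
\begin{equation}
L(X)=i[\tilde H,X]+\sum_{uv}c_{uv}\Big(\sigma_vX\sigma_u-\tfrac12\sigma_v\sigma_uX-\tfrac12X\sigma_v\sigma_u\Big) \label{model}
\end{equation}
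generates a completely positive semigroup\cite{gks}, which is therefore admissible. If $X$ belongs to the laboratory of $u$ and $v$ belongs to another one, the terms $uv$ and $vu$ add up to $\frac i2K_{uv}[\sigma_u\sigma_v,X]$. Terms with neither index in the laboratory of $X$ vanish. Hence eq.(\ref{rule}) holds, with the diagonal blocks of $c$ as the matrices $g^k$.

For two laboratories, choose $c=\sum_r|V_r\rangle\langle V_r|$ with
\begin{equation}
V_r=\sqrt{\lambda_r}\,(x\,P_r\otimes1+iy\,1\otimes S_r)\, ,\qquad 2xy=\frac1{\hbar_A}-\frac1{\hbar_B}\, , \label{choice}
\end{equation}
where $x,y$ are real. Then $\gamma_A=x^2\|J\|_1$ and $\gamma_B=y^2\|J\|_1$, which gives equality for positive constants. Theorem \ref{sign} takes care of the other signs.
\end{proof}

With $N$ laboratories, prepare all subsystems except $k$ and $l$ in a product state $\omega$, and discard them at the end of the run. The Choi operators of the resulting evolution belong to ${\cal C}$. This evolution obeys eq.(\ref{rule}) with $H$ averaged over $\omega$ and with rates at most $\gamma_k,\gamma_l$. Call its coupling matrix $J^{kl}(\omega)$. Theorem \ref{main} then applies to every pair, and we obtain a converse of Theorem \ref{sign}.

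\begin{corollary}
Eq.(\ref{dirac}) holds without noise for some admissible evolution if and only if $|\hbar_k|=|\hbar_l|$ whenever a term in the expansion of $H$ in the $\sigma_\mu$ acts on both $k$ and $l$.
\end{corollary}

Indeed, product states span all operators, so such a term makes $J^{kl}(\omega)\neq0$ for some $\omega$. Conversely, make all the constants positive, divide each term of $H$ by the common constant of its subsystems, and take the unitary evolution generated by the sum.

A sufficiently clean interaction also constrains everything else in the theory.

\begin{theorem}\label{rigid}
Let $\Phi_t$ obey eq.(\ref{rule}). Join $k$ and $l$ if, for some product state $\omega$,
\begin{equation}
2\sqrt{\gamma_k\gamma_l}<\Big(\frac1{|\hbar_k|}+\frac1{|\hbar_l|}\Big)\|J^{kl}(\omega)\|\, , \label{strong}
\end{equation}
and suppose that this graph connects all the laboratories. Then, in any admissible set containing the $W_t$, every operator becomes positive semidefinite after transposing the laboratories with $\hbar_k<0$. The only other choice of transpositions with this property is the complementary one.
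\end{theorem}

\begin{proof}
Make all the constants positive. On an edge, alternative (a) of Lemma \ref{dich} would give eq.(\ref{casea}), contradicting eq.(\ref{strong}). So (b) holds on every edge, and all elements of ${\cal C}$ are positive semidefinite. If another choice of transpositions made the admissible set positive, it would make all of ${\cal C}$ positive. The partial transpose of a singlet is not positive, so that choice must agree at the two ends of every edge.
\end{proof}

Thus all the states of such a theory are ordinary quantum states and all its operations are completely positive. The only ambiguity left is the global sign considered by Testa. For a coupling of rank one, the threshold in eq.(\ref{strong}) cannot be raised. To see this, take $\hbar_A,\hbar_B>0$, use eq.(\ref{choice}) with the constants $(\hbar_A,-\hbar_B)$, and then transpose $B$. The result has $2\sqrt{\gamma_A\gamma_B}=\delta_+\|J\|$ and is admissible together with the partially transposed singlet.

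Theorem \ref{rigid} allows us to find the least total noise in a network.

\begin{theorem}\label{net}
Let $H$ have only one-body and two-body terms, and define $K$ by eq.(\ref{K}) with the moduli $|\hbar_u|$. Suppose that $\frac12\|K\|_1\leq(1/|\hbar_k|+1/|\hbar_l|)\|J^{kl}\|$ on the edges of a graph connecting all the laboratories. Among admissible evolutions obeying eq.(\ref{rule}), with no simultaneous jumps and with real numbers $g^k_{\alpha\alpha'}$,
\begin{equation}
\min\sum_k\gamma_k=\tfrac12\|K\|_1\, .
\end{equation}
\end{theorem}

The hypothesis on $K$ holds whenever the interactions connect the laboratories and the moduli are close enough to each other.

\begin{proof}
Take positive constants. The value is attained by eq.(\ref{model}) with $c=\frac12(\sqrt{K^TK}-iK)$. Suppose that a smaller value occurs. Since $2\sqrt{\gamma_k\gamma_l}\leq\gamma_k+\gamma_l$, eq.(\ref{strong}) holds on the given graph. By Theorem \ref{rigid}, $C$ is then positive semidefinite on the orthogonal complement of $1$. Having no simultaneous jumps, it reduces there to a matrix $c\geq0$ on the one-body operators, with diagonal blocks $g^k$.

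Apply eq.(\ref{key}) to each pair, with the other subsystems maximally mixed and with $P=\sigma_u$, $S=\sigma_v$. This gives $\im c_{uv}=-K_{uv}/2$. The same holds in the diagonal blocks, where both sides vanish. Positivity of $c$ and of $\bar c$ means that ${\rm Re}\,c\geq\pm iK/2$. Taking traces on the positive and negative eigenspaces of $iK$, we find $\sum_k\gamma_k=\tr c\geq\frac12\|K\|_1$, a contradiction.
\end{proof}

Let us give two examples. For two spins $1/2$ with exchange interaction $H=\lambda\,\boldsymbol\sigma_A\cdot\boldsymbol\sigma_B$, we have $\|J\|=|\lambda|$ and $\|J\|_1=3|\lambda|$. If $|\hbar_A|$ and $|\hbar_B|$ differ by at most a factor of two, then $\delta_-/\delta_+\leq1/3$. By Theorem \ref{main}(ii), the least value of $\sqrt{\gamma_A\gamma_B}$ for state independent noise, simultaneous jumps included, is exactly $\frac32|\lambda|\delta_-$.

The second example returns to canonical variables, $[q_k,p_k]=i\hbar_k$ for $k=1,2$, with a quadratic Hamiltonian whose interaction term is $\kappa q_1q_2$. A run starts from a product of pure Gaussian states. At time $t$ it gives a functional $w_t$ on products of bounded operators, normal in each factor. Admissibility refers to the compressions of the $w_t$ to finite-dimensional local subspaces. Suppose that the covariance matrix $\Sigma$ of $(q_1,p_1,q_2,p_2)$ is finite and that, at $t=0$,
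\begin{equation}
\dot\Sigma=R\Sigma+\Sigma R^T+2D\, .
\end{equation}
Here $R$ is the matrix of Hamilton's equations, and the real symmetric matrix $D$ describes diffusion of the momenta only, with diagonal entries $D_1,D_2$. We claim that
\begin{equation}
4\sqrt{D_1D_2}\geq|\kappa|\,\big||\hbar_1|-|\hbar_2|\big|\, . \label{osc}
\end{equation}

Take positive constants. By Lemma \ref{dich} there is a sign $s$ such that all the compressions, transposed in the second laboratory if $s=-1$, are nonnegative on vectors of Schmidt rank at most two. Let $w^s_t$ be the corresponding functional and let $Z=X\otimes1+1\otimes Y$ be bounded. Since $Z^\dagger$ maps product vectors to vectors of rank at most two, $w_t^s(Z^\dagger(\Pi\otimes\Pi')Z)\geq0$ for projectors $\Pi,\Pi'$ of finite rank. Letting first $\Pi$ and then $\Pi'$ tend to $1$ gives $w_t^s(Z^\dagger Z)\geq0$.

Choose for $X,Y$ linear combinations of spectral truncations of the centered canonical variables, transposed in the second laboratory if $s=-1$. Removing the truncations, which is allowed by the finiteness of the second moments, we obtain the uncertainty relation in the form used by Simon\cite{simon}:
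\begin{equation}
\Sigma+\tfrac i2\Omega\geq0\, ,\qquad\Omega=\hbar_1\epsilon\oplus s\hbar_2\epsilon\, ,\qquad\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
At $t=0$ each block of this matrix has a null vector, whose momentum component is nonzero. Let $z$ be the combination of these two vectors with momentum components $x$ and $y$. Then $z^\dagger\dot\Sigma z\geq0$ and $\Sigma z=-\frac i2\Omega z$. The only nonzero entries of the antisymmetric matrix $R\Omega+\Omega R^T$ are $\pm\kappa(\hbar_1-s\hbar_2)$, between $p_1$ and $p_2$. Choosing $\bar xy$ imaginary, we find
\begin{equation}
2D_1|x|^2+2D_2|y|^2+\kappa(\hbar_1-s\hbar_2)\im(\bar xy)\geq0\, .
\end{equation}
For either value of $s$ this implies eq.(\ref{osc}). Equality holds for the Gaussian semigroup of eq.(\ref{model}) with the single jump operator $x'q_1+iy'q_2$, where $2x'y'=\kappa(1/\hbar_1-1/\hbar_2)$. In that case $D_1=x'^2\hbar_1^2/2$ and $D_2=y'^2\hbar_2^2/2$.

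We have not determined the exact minimum when simultaneous jumps are allowed, the coupling has rank larger than one, and either the noise depends on the state or the moduli are far apart. There Theorem \ref{main} locates it within a factor ${\rm rank}\,J$. Nor have we classified the admissible evolutions which are too noisy to satisfy eq.(\ref{strong}). Such a classification would decide whether there are maps, other than the completely positive ones and their transposes, all of whose tensor powers are positive\cite{mrw}. To our knowledge that problem is open, and the results above do not depend on its answer.

\end{document}
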